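\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{introex}{Example}
\numberwithin{equation}{section}

\def\Chi{{\mathbb X}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Of{{\mathcal O}}
\def\quot{/\!\!/}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\SL{{\rm SL}}
\def\pr{{\rm pr}}

\begin{document}

\title[Small embeddings and local rings]
{On small embeddings of homogeneous spaces\\ and their local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
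We give a short proof of the theorem of Arzhantsev and Hausen that
classifies, in terms of orbit cones, the $A_2$-maximal and the
projective embeddings with small boundary of a homogeneous space
$G/H$, together with their morphisms. The orbit cone of a point is
determined by its local ring. Consequently, all small embeddings are
open subsets of one prevariety whose points are labelled by cones,
and the classification can be read off from the labels. The
finiteness theorem for complete small embeddings follows as well.
The proof works in any characteristic, and $H$ need not be connected.
\end{abstract}

\maketitle

\section*{Introduction}

An open embedding of a homogeneous space $G/H$ into a normal variety
is called small if its boundary contains no divisor. Arzhantsev and
Hausen~\cite{AH1} found that such embeddings admit a combinatorial
classification, whatever the complexity of $G/H$ may be. The purpose
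of this note is to prove their result directly from unique
factorization in $\Of(G)$.

Let $G$ be a connected linear algebraic group with $\Pic(G)=0$ and
without nontrivial characters. For a closed subgroup $H \subset G$,
the $H$-semiinvariant functions span an algebra $R \subset \Of(G)$,
graded by the character group $\Chi(H)$. We suppose that $R$ is
finitely generated; for connected $H$, this is the case of a
``Grosshans extension'' treated in~\cite{AH1}. The grading defines an
action of a diagonalizable group $T$ on $Z := \Spec(R)$. The orbit
cone $\omega(z)$ of a point $z \in Z$ is spanned by the degrees of
the homogeneous functions not vanishing at $z$. A collection $\Psi$
of orbit cones is 2-maximal if it is maximal among those in which any
two relative interiors meet, and it is interior if it contains the
cone of a general point. Let $U(\Psi)$ be the set of all $z$ such that
$\omega(z)$ has a face in $\Psi$. The main result of~\cite{AH1} is the
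following; see Theorem~\ref{main} for the precise statement.

\begin{introthm}[Arzhantsev, Hausen]
The assignment $\Psi \mapsto U(\Psi) \quot T$ is a contravariant
equivalence from the interior 2-maximal collections to the
$A_2$-maximal small equivariant embeddings of $G/H$. If $G/H$ has only
constant functions, then it induces a contravariant equivalence from
the interior GIT-cones to the projective small equivariant embeddings.
\end{introthm}

The proof in~\cite{AH1} has three stages. One classifies the open
subsets of $Z$ that have an $A_2$-quotient and are maximal under
saturated inclusion; one translates small embeddings and their
morphisms into such subsets by means of Cox sheaves; and one
determines the universal torsor of $G/H$. The projective case also
uses the GIT-fan theorem of~\cite{BeHa}. The later literature known to
us keeps to this route. The book~\cite{ADHL} develops it in the
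general theory of Cox rings, and~\cite{AH2} extends the first stage to
reductive groups by reduction to~\cite{AH1}. Arzhantsev~\cite{Ar}
constructs the projective embeddings by elementary means, but refers
to~\cite{AH1} for the description of their morphisms and isomorphisms.

We do not need any of the three stages. To $z \in Z$ we attach the
ring $A(z)$ of fractions $a/b$, where $a,b$ are homogeneous of equal
degree and $b(z) \ne 0$. Any such $b$ is coprime to a general
$G$-translate of itself, and so it is the denominator of a reduced
fraction in $A(z)$. Hence \emph{the ring $A(z)$ determines the cone
$\omega(z)$}. The local rings of small embeddings are all of the form
$A(z)$, and they are the points of a single prevariety $Y$. Every small
embedding is an open subset of $Y$, and it has the $A_2$-property
exactly when the cones of any two of its points have overlapping
relative interiors. So the two notions of maximality in the theorem
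become the same condition on a subset of~$Y$.

\begin{introex}
We take up~\cite[Example~4.8]{AH1}, where $H \subset \SL(3)$ is the
stabilizer of $e_1 \otimes e_2 \in \KK^3 \otimes \KK^3$. The variety $C$
of tensors of rank at most one is a small embedding, and so are its
two small resolutions, which replace the vertex by a plane. Gluing the
three along $C \setminus \{0\}$ gives
$$
Y \; = \; (C \setminus \{0\}) \, \sqcup \, \{0\}
\, \sqcup \, \PP^2 \, \sqcup \, \PP^2 .
$$
The four pieces carry the cones $\QQ$, $\{0\}$, $\QQ_{\ge 0}$ and
$\QQ_{\le 0}$. The last three have pairwise disjoint relative
interiors, so an $A_2$-maximal small embedding consists of the first
piece and exactly one other.
\end{introex}

The second main result of~\cite{AH1} is deduced there from
Bia\l ynicki-Birula's finiteness theorem for good quotients~\cite{BB}.
Here it suffices to look at the diagonal of $Y$, see
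Theorem~\ref{finite}.

\begin{introthm}[Arzhantsev, Hausen]
Up to isomorphism, $G/H$ has only finitely many complete small
embeddings.
\end{introthm}

Several ingredients come from earlier work. Gluing the models of a
function field along equal local rings is the starting point of Luna
and Vust~\cite{LuVu}. Nonseparated quotients are a tool in~\cite{BB},
and $Y$ is a relative of the multigraded $\Proj$ of Brenner and
Schr\"oer~\cite{BrSc}. In the projective case, the pieces of $Y$ are the
embeddings of~\cite{Ar}. Orbit cones and GIT-cones are taken
from~\cite{BeHa}; for a fixed variety, their relation to the divisors
avoiding a point is familiar from Cox ring theory~\cite{ADHL}. From
\cite[Section~1]{AH1} we keep the combinatorial notions, the use of
property~\eqref{upward}, and the idea that a common affine
neighbourhood corresponds to a common interior degree;
compare~\cite{Ga} for spherical varieties. The counting argument for
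Theorem~\ref{finite} is the one known for maximal open subsets of
prevarieties, see~\cite{BB} and~\cite[Section~4]{Ha}. Our contribution
is the shorter proof obtained by combining Lemma~\ref{key} with
Construction~\ref{Y}. No result of the works just cited is assumed.

\tableofcontents

\section{Orbit cones and local rings}
\label{sec:1}

In this section, we introduce the rings $A(z)$ and prove three
elementary lemmas about them.

The field $\KK$ is algebraically closed. Prevarieties are irreducible
and of finite type over $\KK$, varieties are separated prevarieties,
and points are closed. Cones are convex and polyhedral; $\sigma^\circ$
is the relative interior of $\sigma$, and $\preceq$ is the face relation.
A cone $\omega$ is the disjoint union of the relative interiors of its
faces, and for every cone $\sigma \subset \omega$ there is a face
$\tau \preceq \omega$ with $\sigma^\circ \subset \tau^\circ$.

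Throughout, $G$ is a connected linear algebraic group with
$\Pic(G) = 0$ and $\Chi(G) = 0$. The first condition means that $\Of(G)$
is factorial. The second gives $\Of(G)^* = \KK^*$, because every unit
of $\Of(G)$ is a scalar multiple of a character~\cite{Ro}. We fix a
closed subgroup $H \subset G$ and put $V := G/H$, $K := \Chi(H)$ and
$$
R := \bigoplus_{u \in K} R_u,
\qquad
R_u := \{f \in \Of(G); \; f(gh^{-1}) = \chi^u(h) f(g)
\text{ for } g \in G, \, h \in H\}.
$$
\emph{We assume that $R$ is finitely generated.} This holds for the
Grosshans extensions of~\cite{AH1} by definition, since
$R = \Of(G)^{H_1}$ for the common kernel $H_1$ of the characters of $H$.
The group $T := \Spec(\KK[K])$ acts on $Z := \Spec(R)$ through the
grading. The group $G$ acts by left translation and preserves each
$R_u$. Evaluation at $g \in G$ is a point $z_g \in Z$.

By a \emph{homogeneous} element we mean a nonzero element of some
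$R_u$. For such an $f$, let $R_{(f)}$ be the degree zero part of $R_f$,
let $V_f := \{gH; \; f(g) \ne 0\}$, and let
$$
p_f \colon Z_f \; \to \; X_f := \Spec(R_{(f)})
$$
be the affine quotient by $T$; it is surjective. We use the same letter
for $u \in K$ and its image in $K_\QQ := \QQ \otimes_\ZZ K$.

\begin{definition}
For $z \in Z$, let $S(z)$ be the set of homogeneous $b$ with
$b(z) \ne 0$. The \emph{orbit cone} $\omega(z) \subset K_\QQ$ is spanned
by the degrees of the elements of $S(z)$. We set
$$
A(z) \; := \; \{a/b; \; b \in S(z), \ a \in R_{\deg(b)}\}
\; \subset \; \KK(V).
$$
The \emph{weight cone} $\omega(Z)$ is spanned by all $u$ with
$R_u \ne 0$. We call $u \in K$ \emph{interior} if $u \in \omega(Z)^\circ$,
and a cone $\sigma$ \emph{interior} if
$\sigma^\circ \subset \omega(Z)^\circ$.
\end{definition}

If $f_1, \ldots, f_r$ are homogeneous generators of $R$, then
$\omega(z)$ is spanned by the $\deg(f_i)$ with $f_i(z) \ne 0$. So the
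orbit cones are polyhedral and form a finite set $\Omega(Z)$.

\begin{lemma}
\label{functions}
\begin{enumerate}
\item Every effective divisor on $G$ that is invariant under right
translation by $H$ is the divisor of a homogeneous element.
\item For homogeneous $f$, we have $\Of(V_f) = R_{(f)}$.
\item For $g \in G$, we have $\Of_{V,gH} = A(z_g)$ and
$\omega(z_g) = \omega(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An effective divisor on $G$ has an equation, unique up to a scalar. If
the divisor is invariant, the equation spans an $H$-stable line. This
is~(1).

Write a nonzero $\varphi \in \KK(V) = \KK(G)^H$ as $a/b$ with coprime
$a,b \in \Of(G)$. By~(1), both are homogeneous, and their degrees agree
because $\varphi$ is invariant. The function $\varphi$ is regular at $gH$
if and only if $b(g) \ne 0$. This gives $\Of_{V,gH} = A(z_g)$. It also
shows that $\varphi$ is regular on $V_f$ if and only if $b$ divides a
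power of $f$, which is~(2). Finally, a nonzero $R_u$ is stable under left
translation, so it contains a function not vanishing at $g$.
\end{proof}

Here is the observation on which the note rests.

\begin{lemma}
\label{key}
If $A(z) \subset A(z')$, then $S(z) \subset S(z')$ and hence
$\omega(z) \subset \omega(z')$. In particular, $A(z)$ determines $S(z)$
and $\omega(z)$.
\end{lemma}

\begin{proof}
Let $b \in S(z)$. Pick a point $g_i$ on each component of the zero set
of $b$ in $G$. As $G$ is irreducible, there is a $g \in G$ with
$b(gg_i) \ne 0$ for all $i$. Then $a(x) := b(gx)$ is coprime to $b$ and
homogeneous of the same degree. By assumption, $a/b = a'/b'$ with
$b' \in S(z')$. Hence $b' = bc$ with $c \in \Of(G)$. As $b$ and $b'$ are
homogeneous, so is $c$. Thus the equation holds in $R$, and
$b(z') \ne 0$.
\end{proof}

For $z \in Z$ and a face $\tau \preceq \omega(z)$, define a point
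$z_\tau \in Z$ by its values on homogeneous elements:
$$
f(z_\tau) := f(z) \ \text{ if } \deg(f) \in \tau,
\qquad
f(z_\tau) := 0 \ \text{ otherwise}.
$$
This rule is multiplicative, because a sum of two vectors of $\omega(z)$
lies in $\tau$ if and only if both do. We have $\omega(z_\tau) = \tau$, so
faces of orbit cones are orbit cones. For $\tau = \omega(z)$, we have
$z_\tau = z$.

\begin{lemma}
\label{charts}
Let $f$ be homogeneous of degree $u$, let $z \in Z_f$, and let $\tau$ be
the face of $\omega(z)$ with $u \in \tau^\circ$. Then the local ring of
$X_f$ at $p_f(z)$ is $A(z_\tau)$.
\end{lemma}

\begin{proof}
The points $z$ and $z_\tau$ agree on all $R_{nu}$ with $n \ge 0$, so we
may assume $z = z_\tau$. The local ring consists of the fractions $a/b$
with $a,b \in R_{nu}$ for some $n \ge 0$ and $b(z) \ne 0$. Thus it lies
in $A(z)$. Conversely, take $a/b \in A(z)$ with $b \in S(z)$. Since
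$u \in \omega(z)^\circ$, we have $mu - \deg(b) \in \omega(z)$ for some
$m > 0$. So there are $k > 0$ and $c \in S(z)$ with
$\deg(b^kc) = kmu$, and $a/b = ab^{k-1}c/b^kc$ has the required form.
\end{proof}

\section{The universal small embedding}
\label{sec:2}

In this section, we construct the prevariety $Y$ and study its open
subsets.

A \emph{small embedding} is a normal variety $X$ containing $V$ as an
open subset whose complement has codimension at least two. It is
\emph{equivariant} if the $G$-action extends to $X$. A \emph{morphism} of
small embeddings is a morphism restricting to the identity on $V$.
There is at most one between two given embeddings, and it is
equivariant if they are.

We use two standard facts.
\begin{itemize}
\item[(a)] Distinct points of a variety have distinct local rings in its
function field. If two varieties have the same function field and
contain points $x$, $x'$ with the same local ring, then the birational
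map between them is an isomorphism near $x$ and sends $x$ to $x'$;
see~\cite[Exercise~I.4.7]{Har}.
\item[(b)] Removing a closed set of codimension at least two from a
normal variety does not change the ring of functions. Removing a prime
divisor $D$ from a normal affine variety $X$ enlarges it, since
$\Of_X(D) \ne \Of_X$ is generated by global sections.
\end{itemize}

\begin{construction}
\label{Y}
For an interior $u \in K$, put
$$
X(u) \; := \; \Proj \Bigl( \bigoplus_{n \ge 0} R_{nu} t^n \Bigr).
$$
The algebra is finitely generated, being the ring of $T$-invariants of
$R[t]$ for $\deg(t) = -u$, and $G$ acts rationally on it. So $X(u)$ is a
$G$-variety, projective over $\Spec(R_0)$ and hence quasiprojective. It
is covered by the $X_f$ with $\deg(f) = nu$, $n > 0$. By
Lemma~\ref{charts}, its local rings are precisely the $A(z)$ with
$u \in \omega(z)^\circ$. These include the local rings of $V$ by
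Lemma~\ref{functions}~(3); in particular, $X(u)$ has function field
$\KK(V)$.

Let $Y$ be obtained from all the $X(u)$ by identifying points with the
same local ring. By~(a), this is a gluing along isomorphisms of open
subsets, and the cocycle condition is automatic. Again by~(a), a variety
with function field $\KK(V)$ all of whose local rings occur in $Y$ is
canonically an open subset of $Y$.
\end{construction}

Every $z \in Z$ with an interior orbit cone defines a point $[z] \in Y$,
the one with local ring $A(z)$, and all points of $Y$ arise in this way.
By Lemma~\ref{key}, the set $S(z)$ and the cone
$\omega([z]) := \omega(z)$ depend only on $[z]$. For $u$ interior and $f$
homogeneous of degree $u$, Lemma~\ref{charts} now reads
\begin{equation}
\label{pieces}
X(u) = \{y \in Y; \; u \in \omega(y)^\circ\},
\qquad
X_f = \{[z] \in X(u); \; f(z) \ne 0\}.
\end{equation}
As $\Omega(Z)$ is finite, there are only finitely many distinct subsets
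$X(u) \subset Y$. Thus $Y$ is a prevariety. The $G$-actions on the $X(u)$
all induce the given action on $\KK(V)$, so they glue to an action on
$Y$. By~\eqref{pieces}, the set of $u \in K$ lying in $\omega(y)^\circ$ is
constant along $G$-orbits, and hence so is $\omega(y)$.

\begin{proposition}
\label{universal}
Up to unique isomorphism, the small embeddings are precisely the
separated open subsets $X \subset Y$ containing $V$. Every nonempty
affine open subset $X'$ of such an $X$ equals $X_f$ for a homogeneous $f$
of interior degree. In fact, this holds for every homogeneous $f$ with
$\Of(X' \cap V) = \Of(V_f)$.
\end{proposition}

\begin{proof}
The variety $V$ is open in $Y$, with $gH = [z_g]$. If $f$ has interior
degree, then $X_f \cap V = V_f$ by~\eqref{pieces}, and
$\Of(X_f) = \Of(V_f)$ by Lemma~\ref{functions}~(2). So $X_f$ is normal,
and $X_f \setminus V$ contains no divisor by~(b). Hence $Y$ is normal and
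$Y \setminus V$ has codimension at least two. In particular, each
separated open set between $V$ and $Y$ is a small embedding.

Conversely, let $X'$ be a nonempty affine open subset of a small
embedding $X$. By Lemma~\ref{functions}~(1), the union of the divisors
contained in $V \setminus X'$ is $V \setminus V_f$ for some homogeneous
$f$, and then $\Of(X' \cap V) = \Of(V_f)$ by~(b). For any $f$ with the
latter property, we have
$$
\Of(X') \; = \; \Of(X' \cap V) \; = \; \Of(V_f) \; = \; R_{(f)}
$$
inside $\KK(V)$, that is, $X' = X_f$. The local ring $A(z_g)$ of a point
$gH \in X' \cap V$ is, by Lemma~\ref{charts}, also of the form $A(z)$ with
$\deg(f) \in \omega(z)^\circ$. Lemma~\ref{key} gives
$\omega(z) = \omega(z_g) = \omega(Z)$, so $\deg(f)$ is interior. Thus all
local rings of $X$ occur in $Y$, and they determine the open subset of
$Y$ to which $X$ is isomorphic.
\end{proof}

We turn to the combinatorial notions of~\cite{AH1} and their meaning
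in $Y$.

\begin{definition}
A collection $\Psi \subset \Omega(Z)$ is \emph{2-connected} if
$\sigma^\circ \cap \tau^\circ \ne \emptyset$ for all
$\sigma, \tau \in \Psi$, and \emph{2-maximal} if it is maximal with this
property. It is \emph{interior} if $\omega(Z) \in \Psi$. We write
$\Psi \preceq \Psi'$ if every member of $\Psi'$ has a face in $\Psi$, and
we put
\begin{align*}
U(\Psi) & := \{z \in Z; \; \omega(z) \text{ has a face in } \Psi\},
\\
X(\Psi) & := \{y \in Y; \; \omega(y) \in \Psi\}.
\end{align*}
An \emph{$A_2$-variety} is a variety in which each pair of points lies
in an affine open subset.
\end{definition}

All members of an interior 2-connected collection $\Psi$ are interior
cones. Hence $\Psi$ is recovered from $X(\Psi)$ as the set of cones of
its points. If $\Psi$ is 2-maximal, then clearly
\begin{equation}
\label{upward}
\sigma \in \Psi, \quad \tau \in \Omega(Z), \quad
\sigma^\circ \subset \tau^\circ
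\qquad \Longrightarrow \qquad \tau \in \Psi.
\end{equation}

\begin{proposition}
\label{A2}
An open subset $X \subset Y$ containing $V$ is an $A_2$-variety if and
only if the collection $\{\omega(y); \; y \in X\}$ is 2-connected.
\end{proposition}

\begin{proof}
If $X$ is an $A_2$-variety, then any $y, y' \in X$ lie in a common $X_f$
by Proposition~\ref{universal}, so
$\deg(f) \in \omega(y)^\circ \cap \omega(y')^\circ$. Conversely, if
$u \in K$ lies in this intersection, then $y$ and $y'$ lie in the
quasiprojective variety $X \cap X(u)$, and hence in an affine open subset
of it. If this holds for all pairs, then the sets $X' \times X'$ with
$X' \subset X$ affine and open cover $X \times X$, so $X$ is also
separated.
\end{proof}

Recall that a \emph{good quotient} $U \to U \quot T$ is a morphism which,
over the members of an affine open cover of the target, is the quotient
map of an affine $T$-variety. Every $T$-invariant morphism on $U$ factors
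uniquely through it.

\begin{proposition}
\label{quotient}
Let $\Psi$ be an interior 2-maximal collection. Then $X(\Psi)$ is a small
equivariant embedding and an $A_2$-variety. The set $U(\Psi)$ is open in
$Z$, and we have a good quotient
$$
\pi_\Psi \colon U(\Psi) \to X(\Psi),
\qquad
z \mapsto [z_\tau],
$$
where $\tau$ is the unique face of $\omega(z)$ belonging to $\Psi$.
\end{proposition}

\begin{proof}
By~\eqref{upward} and~\eqref{pieces}, we have
$$
X(\Psi)
\; = \; \bigcup_{\sigma \in \Psi}
\{y; \; \sigma^\circ \subset \omega(y)^\circ\}
\; = \; \bigcup_{\sigma \in \Psi} \ \bigcap_{u \in K, \, u \in \sigma^\circ} X(u).
$$
Only finitely many sets $X(u)$ occur, so $X(\Psi)$ is open and
$G$-invariant. It contains $V$, and Propositions~\ref{A2}
and~\ref{universal} give the first assertion.

The face $\tau$ is unique because distinct faces have disjoint relative
interiors. Cover $X(\Psi)$ by affine open subsets $X_f$ as in
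Proposition~\ref{universal}. Let $z \in Z_f$. By Lemma~\ref{charts},
$p_f(z) = [z_\tau]$ for a face $\tau$ of $\omega(z)$, and $\tau \in \Psi$
because this point lies in $X(\Psi)$. So $z \in U(\Psi)$ and
$\pi_\Psi(z) = p_f(z)$. Conversely, if $\pi_\Psi(z) = [z_\tau]$ lies in
$X_f$, then $f(z_\tau) \ne 0$ by~\eqref{pieces}, and so $z \in Z_f$. Thus
$U(\Psi)$ is the union of the $Z_f$, and over $X_f$ the map $\pi_\Psi$ is
$p_f \colon Z_f \to X_f$.
\end{proof}

\section{Classification of small embeddings}
\label{sec:3}

We now state the two theorems in full and then prove them. They
contain~\cite[Theorems~3.10 and~3.7]{AH1}, respectively.

A variety $X$ is \emph{2-complete} if it is not a proper open subset of
a variety $X'$ with $X' \setminus X$ of codimension at least two. An
$A_2$-variety is \emph{$A_2$-maximal} if there is no such $A_2$-variety
$X'$. Complete varieties are 2-complete, and projective ones are
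$A_2$-maximal.

The \emph{GIT-cone} $\kappa(u)$ of an element $u \in K$ lying in
$\omega(Z)$ is the intersection of all orbit cones containing $u$. For
a GIT-cone $\kappa$, choose $v \in K$ in $\kappa^\circ$ and consider the
set of semistable points
$$
U(\kappa) \; := \; \{z \in Z; \; v \in \omega(z)\}
\; = \; \bigcup_{n > 0, \ f \in R_{nv}} Z_f .
$$
In the case needed below, we will see that it does not depend on $v$.
Collections and GIT-cones form categories whose morphisms are the
relations $\preceq$.

\begin{theorem}
\label{main}
Let $G$ be a connected linear algebraic group with $\Pic(G) = 0$ and
$\Chi(G) = 0$, and let $H \subset G$ be a closed subgroup such that $R$ is
finitely generated.
\begin{enumerate}
\item The assignment $\Psi \mapsto U(\Psi) \quot T$ is a contravariant
equivalence from the category of interior 2-maximal collections to that
of $A_2$-maximal small equivariant embeddings of $G/H$.
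\item If $\Of(G/H) = \KK$, then $\kappa \mapsto U(\kappa) \quot T$ is a
contravariant equivalence from the category of interior GIT-cones to
that of projective small equivariant embeddings of $G/H$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{finite}
For $G$ and $H$ as in Theorem~\ref{main}, the small embeddings of $G/H$
that are 2-complete or $A_2$-maximal fall into finitely many isomorphism
classes, and all of them are equivariant.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}~(1)]
By Proposition~\ref{quotient}, we have $U(\Psi) \quot T = X(\Psi)$.

\emph{Objects.}
Let $\mathcal{A}$ be the set of open $A_2$-subvarieties of $Y$ containing
$V$. By Proposition~\ref{universal}, the $A_2$-maximal small embeddings
are the maximal elements of $\mathcal{A}$. Here we use that it suffices to
test $A_2$-maximality of a normal variety on normal extensions $X'$:
normalization is finite and surjective, so it preserves the
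$A_2$-property and the codimension of the complement. By
Proposition~\ref{A2}, each element of $\mathcal{A}$ lies in $X(\Psi)$ for
some interior 2-maximal $\Psi$. The sets $X(\Psi)$ belong to
$\mathcal{A}$, and $X(\Psi) \subset X(\Psi')$ implies $\Psi \subset \Psi'$,
hence $\Psi = \Psi'$. So they are precisely the maximal elements.

\emph{Morphisms.}
If $\Psi \preceq \Psi'$, then $U(\Psi') \subset U(\Psi)$, which induces a
morphism $\varphi \colon X(\Psi') \to X(\Psi)$ of the quotients. It is
given by
\begin{equation}
\label{morphism}
\varphi([z]) = [z_\tau],
\qquad \text{where } \tau \preceq \omega(z), \ \tau \in \Psi .
\end{equation}
As $\omega(z_g) = \omega(Z) \in \Psi$, it is the identity on $V$.

Conversely, let $\varphi \colon X(\Psi') \to X(\Psi)$ be a morphism of
embeddings, and let $\omega' \in \Psi'$. Choose $y$ with
$\omega(y) = \omega'$. The local ring of $\varphi(y)$ is contained in that
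of $y$, so Lemma~\ref{key} gives $\omega(\varphi(y)) \subset \omega'$. Hence
$\omega(\varphi(y))^\circ \subset \tau^\circ$ for a face $\tau$ of $\omega'$,
and $\tau \in \Psi$ by~\eqref{upward}. Thus $\Psi \preceq \Psi'$. In both
categories there is at most one morphism from one object to another, so
the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(2)]
\emph{Objects.}
As $R_0 = \KK$, each $X(u)$ is a projective small equivariant embedding.
Conversely, let $X \subset \PP^n$ be a projective small embedding, lying
in no coordinate hyperplane. The divisor of the coordinate $x_i$ pulls
back to the divisor of a homogeneous $f_i$ on $G$. The fraction $f_i/f_0$
is a scalar multiple of $x_i/x_0 \in \KK(V)$, so all $f_i$ have the same
degree $u$. The affine set $\{x_i \ne 0\} \subset X$ meets $V$ in
$V_{f_i}$. By Proposition~\ref{universal}, it equals $X_{f_i}$, and $u$ is
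interior. So $X$ is open in $X(u)$, and completeness gives $X = X(u)$.

For $u \in K$ in $\omega(Z)$, put
$\Psi_u := \{\omega \in \Omega(Z); \; u \in \omega^\circ\}$. An orbit cone
contains $u$ if and only if it has a face in $\Psi_u$. Moreover, taking
relative interiors commutes with a finite intersection of cones whenever
their relative interiors have a common point. Hence
$$
\kappa(u) = \bigcap_{\omega \in \Psi_u} \omega,
\qquad
u \in \kappa(u)^\circ = \bigcap_{\omega \in \Psi_u} \omega^\circ .
$$
In particular, $\kappa(u)$ is interior if and only if $u$ is. In that
case $X(\Psi_u) = X(u)$ is projective, so $\Psi_u$ is 2-maximal by
part~(1). For any $v \in K$ in $\kappa(u)^\circ$, we have
$\Psi_u \subset \Psi_v$ and therefore $\Psi_u = \Psi_v$. Thus
$U(\kappa(u)) = U(\Psi_u)$ for every choice of $v$, and
$U(\kappa(u)) \quot T = X(u)$.

\emph{Morphisms.}
By part~(1), it remains to show that $\kappa(u) \preceq \kappa(v)$ is
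equivalent to $\Psi_u \preceq \Psi_v$ for interior $u, v$. If
$\kappa(u) \preceq \kappa(v)$, then each member of $\Psi_v$ contains $u$ and
so has a face in $\Psi_u$. If $\Psi_u \preceq \Psi_v$, we have the morphism
$\varphi \colon X(v) \to X(u)$, which is surjective because $X(v)$ is
complete. By~\eqref{morphism}, each $\omega(\varphi(y))$ is a face of
$\omega(y)$. An intersection of faces is a face of the intersection, so
$$
\kappa(u) \; = \bigcap_{y \in X(v)} \omega(\varphi(y))
\; \preceq \bigcap_{y \in X(v)} \omega(y) \; = \; \kappa(v).
$$
This proves the equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
We have seen that the $A_2$-maximal small embeddings are the finitely
many $G$-invariant sets $X(\Psi)$. A 2-complete small embedding is a
maximal separated open subset of $Y$, by Proposition~\ref{universal}.

The diagonal $\Delta \subset Y \times Y$ is locally closed. Let
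$N_1, \ldots, N_s$ be the irreducible components of the closed set
$\overline{\Delta} \setminus \Delta$. An open set $X \subset Y$ is separated
if and only if $X \times X$ meets no $N_i$. Since $N_i$ is irreducible,
this means that for each $i$ the set $X$ misses $\pr_1(N_i)$ or
$\pr_2(N_i)$. So every maximal separated open subset is one of the at
most $2^s$ sets
$$
Y \setminus \bigcup_{i=1}^s \overline{\pr_{j_i}(N_i)},
\qquad j_1, \ldots, j_s \in \{1,2\}.
$$
These are $G$-invariant, because the connected group $G$, acting
diagonally on $Y \times Y$, preserves each $N_i$.
\end{proof}

\end{document}
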